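# Finite-Size Corrections and Boundary Disorder in the Dimer Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For close-packed dimers on a square-lattice strip of width $N$, we determine the $1/N$ term of the free energy and the low-lying spectrum when the weights near the two sides are periodic, quasiperiodic or random. Each side enters this term through one real number, a phase shift. The effective central charges $1$ and $-2$, known for uniform strips of even and odd width, survive bounded i.i.d. boundary disorder of any strength. Staggered boundary weights produce every value in between. The proof is nonperturbative.

---

Conformal invariance predicts that the free energy of a critical strip of width $N$ contains a term $-\pi c_{\rm eff}/24N$, in which the boundaries enter only through their universality classes [1]. For dimers with uniform weights, the exact solution [2] gives $c_{\rm eff}=1$ for even $N$ and $c_{\rm eff}=-2$ for odd $N$. Izmailian, Priezzhev, Ruelle and Hu [3] traced this parity effect to a change of boundary condition in a logarithmic theory with $c=-2$. The exact solution does not tell us whether these numbers persist for other boundaries, or whether other numbers occur.

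This Letter settles both questions for boundary layers with arbitrary ergodic weights bounded away from zero and infinity. (i) We prove a single formula for the finite-size correction in every sector near the ground state. (ii) We show that the two amplitudes of [3] are unchanged by any such disorder whose law is invariant under a shift by one row. (iii) We show that they are the endpoints of a continuous family, realized by explicit positive weights.

Later work on strips has determined the full spectrum for uniform weights [4], solved an integrable boundary on the rotated lattice [5], and developed a $c=1$ interpretation [6]. Rigorous asymptotics are also known for Temperleyan domains and cylinders [7,8] and for periodic weights on tori [9]. These results use exact diagonalization or a special boundary structure. The form of our answer is the one expected for a Gaussian field, and is familiar from spin chains with constant boundary fields [10]. Boundary disorder has been studied for the Ising model by renormalization and numerics [11], and layered bulk disorder for dimers in [12]. To our knowledge, no finite-size amplitude has previously been derived for dimers with disordered boundaries.

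***Finite-size analysis.*** – The strip has vertices $(x,t)$ with $1\le x\le N$ and $t\in\mathbb Z$. A vertex is white if $x+t$ is even and black otherwise. Fix an integer $r\ge1$ and a number $\kappa\ge1$. A *wall* is an assignment of weights in $[1/\kappa,\kappa]$ to the edges of $\{1,\dots,r\}\times\mathbb Z$. It is *flat* if all its weights are 1.

We place a wall $\omega_L$ on the left, and the image of a wall $\omega_R$ under $x\mapsto N+1-x$ on the right. All other edges have weight 1. Let $\sigma$ be the shift by one row. We assume only that the pair $(\omega_L,\omega_R)$ is stationary and ergodic under the color-preserving shift $\sigma^2$. Periodic walls are included by choosing the origin at random.

Let $X_t$ be the set of $x$ for which the edge from $(x,t)$ to $(x,t+1)$ is either occupied with a black lower end, or empty with a white lower end. The number $q=|X_t|$ is conserved and labels the sectors of [4]. Let $F_N(q)=-\lim_{M\to\infty}M^{-1}\log Z$ be the quenched free energy per row in sector $q$. A long rectangle with free ends has $q=\lfloor N/2\rfloor$.

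Our main result is the following. *There are real numbers $s(\omega)$ and $\delta(\omega)$, depending only on the law of the wall $\omega$, such that*

$$F_N(q)=-\frac G\pi N+s(\omega_L)+s(\omega_R)+\frac\pi N\Big(\frac{Q^2}2-\frac1{24}\Big)+o\Big(\frac1N\Big),\tag{1}$$

$$Q=q-\frac N2-\delta(\omega_L)+(-1)^N\delta(\omega_R),\tag{2}$$

*as $N\to\infty$ with $q-N/2$ bounded. Here $G$ is Catalan's constant, and*

$$\delta(\sigma\omega)=-\delta(\omega).\tag{3}$$

*The lowest levels in sector $q$, defined as minus the Lyapunov exponents of the transfer matrix, are $F_N(q)+\pi k/N+o(1/N)$ for $k=0,1,\dots$, with one level for each partition of $k$.*

We will see that $F_N(q)$ is convex in $q$. Minimizing over $q$ therefore gives

$$c_{\rm eff}=1-12\,{\rm dist}\Big(\frac N2+\delta(\omega_L)-(-1)^N\delta(\omega_R),\ \mathbb Z\Big)^2.\tag{4}$$

If the law of each wall is also invariant under $\sigma$, then $\delta=0$ by (3). So $c_{\rm eff}=1$ for even $N$ and $c_{\rm eff}=-2$ for odd $N$. This covers i.i.d. weights, quasiperiodic weights with an irrational frequency, and weights of odd period.

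In contrast, take $r=1$ and give a vertical boundary edge the weight $\alpha$ if its lower end is white and $\beta$ otherwise. We will find

$$\delta=\pi^{-1}\arctan(\beta-\alpha).\tag{5}$$

With a flat right wall and $N$ even, $c_{\rm eff}$ then takes every value in $(-2,1]$.

To prove (1), we interpolate between the widths $N-2$ and $N$. Give the vertical edges of the columns $x_0=\lfloor N/2\rfloor$ and $x_0+1$ a weight $v\in(0,1]$. We call these two columns the *seam*, and set $v_x=v$ on the seam and $v_x=1$ elsewhere. The task is to find $dF_N/dv$ up to $o(N^{-2})$.

Until stated otherwise the walls are arbitrary and not random. The columns $r<x\le N-r$ form the *bulk*. Constants $C,c>0$ are uniform in $N$, $v$ and the walls.

***Transfer matrix.*** – Write $\nu$ for the edge weights and $w^\pm=w\pm(0,1)$. The Kasteleyn operator takes a real function $\psi$ on black vertices to

$$(K\psi)(w)=\nu(w,w^+)\psi(w^+)-\sum_{b\sim w,\ b\ne w^+}\nu(w,b)\psi(b).\tag{6}$$

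Let $\psi^t(x)$ be the value of $\psi$ at the black end of the edge from $(x,t)$ to $(x,t+1)$. The equation $K\psi=0$ reads $\psi^t=T_t\psi^{t-1}$. The matrix $T_t$ replaces each entry with $(x,t)$ white by a positive combination of itself and its neighbors. For a solution of $gK=0$, let $g^t(x)$ be the value at the white end of the same edge, times the weight of that edge. Then $\langle g,\psi\rangle=\sum_xg^t(x)\psi^t(x)$ is independent of $t$.

View the points of $X_t$ as particles. A horizontal dimer carries a particle from its black end to its white end, and particles never cross. The row transfer matrix in sector $q$ is thus the matrix $\Lambda^qT_t$ of $q\times q$ minors, times the product of $\nu(w,w^+)$ over the white vertices of the row.

**(A)** *For fixed $N$ and $v$ there are solutions $f_j$ of $Kf=0$ and $g_j$ of $gK=0$, $1\le j\le N$, called modes, with $\langle g_i,f_j\rangle\neq0$ exactly when $i=j$. The directions of $f_j^t$ and $g_j^t$ are covariant under $\sigma^2$ and continuous in the walls for the product topology. The ratio $\|f_{j+1}^t\|/\|f_j^t\|$ decreases exponentially along the strip. Both $f_j^t$ and $g_j^t$ have exactly $j-1$ sign changes, whatever signs are given to their zero entries.*

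This is a discrete version of a standard Floquet construction [13], and it uses two facts from [14]. First, a product of $N-1$ invertible matrices with nonnegative minors and positive entries next to the diagonal has all minors positive. Second, if a $q$-plane has positive Plücker coordinates, its nonzero vectors have at most $q-1$ sign changes, and nonzero vectors orthogonal to it have at least $q$, however zeros are signed.

The first fact applies to the matrices $T_{t+1}T_t$. Positive matrices contract the projective metric [15], here uniformly in the walls. A positive flag transported from $t=-\infty$ therefore converges, uniformly and exponentially, to a positive flag $(E_j)$. The transposed matrices give a flag $(E_j^*)$ from $t=+\infty$. The pairing of $E_j$ with $E_j^*$ is positive, so $E_j\cap(E_{j-1}^*)^\perp$ and $E_j^*\cap E_{j-1}^\perp$ are lines. They define $f_j$ and $g_j$. Contraction gives the exponential separation, and the second fact gives the sign changes. This proves (A).

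In sector $q$ we use the inverse

$$K^{-1}(b,w)=\begin{cases}\ \ \ \sum_{j>q}f_j(b)g_j(w)/\langle g_j,f_j\rangle,&t_b\ge t_w,\\[2pt] -\sum_{j\le q}f_j(b)g_j(w)/\langle g_j,f_j\rangle,&t_b\le t_w.\end{cases}\tag{7}$$

Completeness of the modes shows that the two lines agree for $t_b=t_w$ and that $KK^{-1}=1$. By the Cauchy–Binet formula, far from the ends of a long strip the probability of $x\in X_t$ tends to $\sum_{j\le q}f_j^t(x)g_j^t(x)/\langle g_j,f_j\rangle$. A vertical edge $wb$ is therefore occupied with probability $K(w,b)K^{-1}(b,w)$.

***The phase of a mode.*** – Label each face by its lower left corner $(x,t)$, $0\le x\le N$, and set $\psi=0$ outside the strip. Following the usual complex formulation [7], put

$$\hat\psi(x,t)=i^{-x}\big[\psi^t(x+1)+i\psi^t(x)\big],\tag{8}$$

and interpolate linearly along dual edges. This is the sum of $i^{1-x_b}\psi(b)$ over the two black corners of the face, and $\psi(b)={\rm Im}[i^{x_b}\hat\psi]$.

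The dual square around a black vertex is mapped into a line. The dual square around a white vertex $w=(x,t)$ is mapped to the boundary of a rectangle, the *tile* of $w$, as in [16]. In the bulk, $K\psi=0$ is a Cauchy–Riemann equation: the increment of $\hat\psi$ along a horizontal side of this square is $-iv_x$ times its increment along a vertical side. Bulk tiles are therefore positively oriented, and they are squares outside the seam.

Call $w$ a *zero* of a solution $\psi$ if its closed tile contains 0. By (6), this happens exactly when, up to a global sign,

$$\psi(x\pm1,t)\ge0,\qquad\psi(x,t-1)\le0\le\psi(x,t+1).\tag{9}$$

A mode $f=f_j$ has no zeros. Otherwise, updating the entry $x$ of $f^{t-1}$ first would lower the number of sign changes for a suitable signing of vanishing entries. The remaining updates cannot raise the minimal number, contrary to (A).

We may thus take $f>0$ on column 1, and $\hat f$ has a continuous argument $\theta$ on the dual graph with $\theta(0,t)=0$. Along a row, $\theta+\pi x/2$ is the Prüfer angle of $f^t$, which passes one multiple of $\pi$ at each sign change. Hence

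$$\theta(N,t)=\pi\big(j-\tfrac{N+1}2\big).\tag{10}$$

The estimates below concern modes with $j-N/2$ bounded, and constants may depend on this bound.

**(B)** *Everywhere $|\theta|\le m$, where $m=\pi r+|\theta(N,t)|$.*

The bound holds for $x\le r$ and $x\ge N-r$, because $\theta$ changes by less than $\pi$ along a dual edge. For the bulk it suffices, by continuity, to treat periodic walls. Let $I_t$ be the integral of $(\theta-m)_+\,d\log|\hat f|$ across the bulk along the dual row $t$. By Stokes' formula, $I_t-I_{t-1}$ is the area, in the metric $|dZ|/|Z|$, of the part of the tiles of row $t$ where $\theta>m$. Since $I_t$ is periodic, all these areas vanish. But if $\theta$ exceeded $m$ on some row, it would do so on the side of a nondegenerate tile, giving positive area. The lower bound follows in the same way.

**(C)** *For a solution $\psi$ in a bulk square of radius $R$, the real and imaginary parts of $\hat\psi$ obey the maximum principle. At the center, neighboring values of $\hat\psi$ differ by at most $CR^{-1}\max|\hat\psi|$.*

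Indeed, $\chi=i^{1-x}\psi$ satisfies

$$\sum_\pm v_x\big[\chi(x,t\pm2)-\chi(x,t)\big]+\sum_\pm\frac{\chi(x\pm2,t)-\chi(x,t)}{v_{x\pm1}}=0,$$

which gives the maximum principle. For a gradient bound uniform in $v$ we use a reflection argument [17]. Center the coordinates at a white vertex. Choose $\ell_x=x+O(1)$ and $L_x=x^2+O(R)$ with $\ell_{x+1}-\ell_{x-1}=2v_x$ and $L_{x+1}-L_{x-1}=4v_x\ell_x$. Then $L_x-t^2+2Rt+CR$ solves the same equation. It is positive for $|t|\le1$ and at least $R^2/2$ on the other three sides of the upper half of the square. Multiplied by $CR^{-2}\max|\chi|$, it dominates $|\chi(x,t)-\chi(x,-t)|$ in that half. This bounds the vertical difference, and the Cauchy–Riemann equation bounds the horizontal one.

In particular, solutions that are locally bounded on the scale $N$ have holomorphic subsequential limits, also across the seam. Vertical differences of solutions are again solutions in the bulk, so vertical difference quotients converge as well.

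**(D)** *For a mode, neighboring faces $z,z'$ at a sufficiently large distance $d$ from the walls satisfy $|\hat f(z')-\hat f(z)|\le C|\hat f(z)|/d$.*

We adapt the length–area method [18]. Normalize $|\hat f(z)|=1$, and measure lengths and areas in the spherical metric $|dZ|/(1+|Z|^2)$. Let $a_w$ be the area of the tile of $w$. A Euclidean-shortest side of this tile has spherical length $l\le C\min(1,\sqrt{a_w})$. To see this, let $p$ be its Euclidean length and $D-1$ its distance from 0. Then $l\le C\min(p,D)/D^2$, whereas $a_w\ge c\min(p,D)^2/D^4$. This covers all dual edges in the bulk, except the vertical ones bordering tiles of the seam.

The area form is the differential of $\frac12\theta\,d(1+|Z|^2)^{-1}$. By (B), the integral of this form along a side is at most $ml$ in modulus. Let $\eta\ge0$ be a cutoff on bulk vertices that is constant across the horizontal edges touching the seam. Put $\mathcal E=\sum_{wb}(\eta(w)-\eta(b))^2$ and $S=\sum_w\eta(w)^2a_w$. Stokes' formula on each dual square gives

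$$S\le m\sum_{wb}|\eta(w)^2-\eta(b)^2|\,l_{wb}\le C\big(\sqrt{S\mathcal E}+\mathcal E\big),$$

so $S\le C\mathcal E$. Let $\eta$ equal 1 within distance $4R$ of $z$ and decrease logarithmically to 0 at distance $kR=d/2$. Then $\mathcal E\le C/\log k$. By the Cauchy–Schwarz inequality, some square about $z$ of radius between $R$ and $2R$ has a boundary whose image has length at most $C/\sqrt{\log k}$. For a large fixed $k$, this image lies in a small spherical cap.

Outside the cap, the winding number of this curve is constant and counts the tiles covering a generic point. It vanishes at 0 and near $\infty$, and the cap cannot contain both points. So the whole square is mapped into the cap. As $|\hat f(z)|=1$, we get $|\hat f|\le2$ on the square, and (C) gives (D).

For $x\le N/3$, or everywhere if $v=1$, iterating (C) also bounds second differences by $C|\hat f|/d^2$. Let $\Delta$ be the lattice Laplacian of step 2. Expanding $\log\hat f$, and using $\Delta\hat f=0$ and the Cauchy–Riemann equation, we obtain there

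$$\Delta\theta=O(d^{-3}),\qquad\theta(x+2,t)-\theta(x,t)=-\log\Big|\frac{\hat f(x,t+2)}{\hat f(x,t)}\Big|+O(d^{-2}).\tag{11}$$

The reflection $t\mapsto1-t$ turns $g_j$ into the $j$th black mode of the reflected walls. All these estimates therefore apply to $\hat g$, defined as the sum of $i^{x_w-1}g(w)$ over the two white corners of a face. We take $g>0$ on column 1 and write $\theta^*=-\arg\hat g$. This angle also obeys (10).

***Modes near a wall.*** – Let $\psi$ solve $K\psi=0$ in the columns $x\le R$, and suppose none of its values vanishes. Let $\Gamma$ be the dual path through the corners $(0,t_1),(R,t_1),(R,t_2),(0,t_2)$, with $t_1<t_2$. By (9), the tile of a zero is positively oriented even inside the wall. It contributes $2\pi$ to the variation of the argument along $\Gamma$, or $\pi$ if it belongs to column 1. All other dual squares contribute nothing. Hence

$$\#\{\text{zeros enclosed by }\Gamma\}\le\frac1\pi\int_\Gamma d\arg\hat\psi.\tag{12}$$

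The horizontal parts of $\Gamma$ contribute at most $2R$ to the right-hand side.

**(E)** *For each $R$ and all large $N$, a mode normalized by $f(1,0)=1$ satisfies $1/C_R\le|\hat f|\le C_R$ on the dual edges within distance $R$ of $(1,0)$.*

Fix $R_0$ so large that (D) controls the columns $x\ge R_0$, and normalize instead by $|\hat f(R_0,0)|=1$. Solving $Kf=0$ from right to left shows that $f$ is locally bounded. Along any sequence with $N\to\infty$ we may thus pass to a subsequential limit of the wall and of $f$. On the line $x=R_0$ the limit $\hat f$ does not vanish, and its argument varies by at most $2m$. It is enough to show that the limit has no zeros in the columns $x\le R_0$.

Solutions in these columns are freely parametrized by their values on column 1. The values around $w$ depend only on the parameters within $R_0$ rows of $w$. Moreover, for each $w$ some solution satisfies (9) strictly, as one sees by prescribing $\psi^{t-1}$. So, given finitely many zeros of $f$ more than $2R_0$ rows apart, an arbitrarily small perturbation keeps all of them and has no vanishing value in a prescribed finite window. By (12) their number is bounded. Hence $f$ has finitely many zeros.

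Choose $\Gamma$ enclosing them all, away from their dual squares. The integral in (12) vanishes for the approximating modes. It therefore vanishes for $f$ and for its small perturbations. By (12) there are no zeros, which proves (E).

**(F)** *Let $f,f'$ be modes of two strips with the same left wall. Their widths, indices, seams and right walls may differ. For fixed $R$, the average of $|\theta-\theta'|(R,t)$ over $M$ consecutive rows tends to zero, uniformly, as $M,N,N'\to\infty$.*

For even $t$, put $y(t)=\log[f(1,t)/f'(1,t)]$, and let $V$ be the total variation of $y$ over the $M$ rows. Each crossing of a level $p$ by $y$ is a zero of $f-e^pf'$ in column 1. We apply (12) to this solution, with the vertical side of $\Gamma$ at a large $R_1$. After an arbitrarily small perturbation of $f$, the nonvanishing assumption holds for almost all $p$.

Let $k(p)$ be the number of points of the vertical side at which $|\hat f/\hat f'|=e^p$. Between two such points one term dominates, so by (B) the argument of $\hat f-e^p\hat f'$ changes by at most $2m+\pi$. The level $p$ is therefore crossed at most $C[R_1+k(p)]$ times. The integral of $k(p)$ is the total variation of $\log|\hat f/\hat f'|$ along the side, which is at most $CM/R_1$ by (D). Integrating over the range of $y$ gives

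$$V\le CR_1\,{\rm osc}\,y+CM/R_1.$$

Using (D) and (E) at the column $R_1^2$, we have ${\rm osc}\,y\le C_{R_1}+CM/R_1^2$. Since $R_1$ is arbitrary, $V/M\to0$.

Finally, $f$ and $f'$ are obtained from their values on column 1 by the same linear recursion. By (E), $|\theta-\theta'|(R,t)$ is then at most $C_R$ times the variation of $y$ within $R+2$ rows of $t$. Summing over $t$ proves (F).

The right wall is treated by the color-preserving map $(x,t)\mapsto(N+1-x,\,t+N+1)$. It turns that wall into a left wall distributed as $\sigma^{N+1}\omega_R$, and replaces $\theta$ by $\theta(N,t)-\theta$.

***Scaling limit.*** – Put $\zeta=\xi+i\tau=(x+it)/N$. Normalize the modes by $|\hat f|=|\hat g|=1$ at the central face $z_0=(x_0,0)$. Convergence will mean locally uniform convergence in $0<\xi<1$.

**(G)** *Every sequence of strips with $N\to\infty$, arbitrary walls and seams, and $q-N/2$ bounded has a subsequence along which*

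$$\hat f_j\to\varphi_j,\quad\hat g_j\to1/\varphi_j\quad(j=q,q+1),\qquad\varphi_{q+1}=e^{i\pi\zeta}\varphi_q,\tag{13}$$

*where $\varphi_q$ is holomorphic and nowhere zero.*

By (B) and (D), all four functions have nonvanishing holomorphic subsequential limits with bounded arguments. We must compare the boundary values of these arguments.

Run the random walk of step 2 from $(x,t)$ until it reaches column $R$ or passes column $N/3$. The second event has probability $O(x/N)$. The mean number of visits to column $y$ is $O(y)$. So (11) gives, for $R\le x\le N/4$,

$$\theta(x,t)=\sum_{t'}\mu_x(t')\,\theta(R,t+t')+O(1/R+x/N),\tag{14}$$

where $\mu_x$ is the hitting distribution in the half-plane. Parity adjustments cost $O(1/R)$, and the same formula holds for $\theta^*$. The law $\mu_x$ is a growing convolution power of a fixed aperiodic law on $2\mathbb Z$, so it becomes invariant in total variation under fixed even shifts. At $x=\xi N$ we may therefore replace $\theta(R,\cdot)$ in (14) by its average over any fixed number $M$ of rows, at a further cost $o(1)$.

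Apply this to $\theta_{q+1}-\theta_q$, use (F), and let $R\to\infty$. The limiting difference is $O(\xi)$. By (10) and the same argument on the right, it is also $\pi+O(1-\xi)$. Being bounded and harmonic, it equals $\pi\xi$. This gives the last relation in (13).

To compare $\theta$ with $\theta^*$, introduce a *reference strip*. It has the same left wall, a flat right wall, $v=1$ and a large odd width $n$, and we take its mode $j=(n+1)/2$. If both walls are flat, this mode is $f=\sin(\pi x/2)$, and $\theta=\theta^*=0$. So by (F) both reference angles have small averages on column $n-R$.

Now sum the second relation in (11), written for the product $\hat f\hat g$, over $R\le x\le n-R$ and over $M$ rows. The logarithms telescope. By (A) and compactness of the set of walls, $|\hat f\hat g/\langle g,f\rangle|$ is bounded above and below by positive constants depending on $n$. The averages of $\theta-\theta^*$ on the columns $R$ and $n-R$ thus differ by at most $C/R+C_n/M$.

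By (F), the averages on column $R$ are nearly the same in the original strip. Then (14) shows that the limit of $\theta-\theta^*$ is $O(\xi)$, and likewise $O(1-\xi)$. It vanishes, and (G) follows.

We now let the walls be random. By (F) and stationarity, $\theta(R,t)$ converges in $L^1$ as $N\to\infty$. The limit is a function of the left wall alone, since it can be computed in reference strips. Let $\Theta_R$ be its mean for even $t$. Equation (14) and the mean ergodic theorem give

$$\limsup_{N\to\infty}\ \mathbb E\,|\theta(\xi N,t)-\Theta_R|\le C(\xi+1/R).$$

Hence $\Theta_R$ converges, and we define

$$\delta(\omega_L)=\pi^{-1}\lim_{R\to\infty}\Theta_R.\tag{15}$$

Fix $q-N/2$, and set $Q=q-N/2-\delta(\omega_L)-\delta(\sigma^{N+1}\omega_R)$. Any limit in law of $\theta_q$ is bounded and harmonic. In $L^1$ and uniformly in $\tau$, it tends to $\pi\delta(\omega_L)$ on the left side. By (10), it tends to $\pi\delta(\omega_L)+\pi(Q-\frac12)$ on the right side. The Poisson formula on substrips shows that it is linear in $\xi$. Thus, for any sequence of seam weights,

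$$\hat f_q\to\exp\big[i\pi\delta(\omega_L)+i\pi(Q-\tfrac12)\zeta\big]\quad\text{in probability}.\tag{16}$$

The Lyapunov exponent $\lambda_q$ of $f_q$ is the mean of $(2N)^{-1}\log|\hat f_q(x_0,2N)|$, and this logarithm is bounded by (D). Therefore

$$F_N(q)-F_N(q-1)=-\lambda_q=\frac\pi N\big(Q-\tfrac12\big)+o(1/N).\tag{17}$$

The $\lambda_j$ decrease with $j$, so $F_N(q)$ is convex. The exponents of $\Lambda^qT_t$ are the sums of $q$ distinct $\lambda_j$, so (17) gives the excitation spectrum stated after (3).

A shift by one row replaces $X_t$ by its complement, and hence $F_N(q)$ by $F_N(N-q)$. With a flat right wall, (17) then yields (3). In particular the present $Q$ agrees with (2).

For the staggered wall, $f(x,t+2)=e^{2\lambda}f(x,t)$ with $\lambda\to0$. In the limit $f(1,t)=1$, $f(2,t)=\alpha-\beta$, and $\hat f=1+i(\beta-\alpha)$ for all $x\ge1$. This proves (5).

***The Green function.*** – The term $-1/24$ involves all modes $j\le q$, so it does not follow from (17). We obtain it from the behavior of (7) near the center. The walls are again arbitrary.

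Let $\rho$ be a real source on the two white corners of $z_0$, and put

$$a=-\frac1\pi\sum_wi^{-x_w}\rho(w),\qquad u=\zeta-\tfrac12.\tag{18}$$

Then $\sum_wg(w)\rho(w)=\pi\,{\rm Im}[a\hat g(z_0)]$.

First we solve $K\psi_0=\rho$ in the whole plane with the seam. Label the seam columns 0 and 1, and take a unit source at the origin. The other source follows by reflection. For $0<k<\pi$, put $\sinh\varepsilon=\sin k$ and $P=2v\sin k+e^{-\varepsilon}$. Substitution shows that $\psi_0(x,t)=\int_{-\pi}^\pi e^{ikt}\tilde\psi(x)\,dk/2\pi$, with

$$\tilde\psi(x)=-\frac1{1+P^2}\times\begin{cases}(-ie^{-\varepsilon})^{x-1},&x\ge1,\\ iP\,(-ie^{-\varepsilon})^{-x},&x\le0,\end{cases}\tag{19}$$

and the complex conjugate for negative $k$. A direct estimate and one integration by parts give $|\psi_0|\le C/(1+|x|+|t|)$. For large $|x|$, only the neighborhoods of $k=0,\pm\pi$ contribute at leading order, and there $P\to1$ uniformly in $v$. Evaluating them gives $N\hat\psi_0\to a/u$ for a general source. Formula (19) also gives, for a unit source at $w$,

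$$\gamma(v):=\psi_0(w^+)-\psi_0(w^-)=\frac d{dv}\int_0^\pi\log(1+P^2)\frac{dk}{2\pi},\qquad\int_0^1\gamma\,dv=\int_0^\pi\varepsilon\,\frac{dk}\pi=\frac{2G}\pi.\tag{20}$$

To handle the walls we use the stream function $H[\psi,g]$ of the flow $g(w)K(w,b)\psi(b)$. Such primitives and their maximum principle come from the theory of T-graphs [19]. In the absence of sources,

$$H(x,t)=\sum_{y\le x}g^t(y)\psi^t(y).$$

If the source is orthogonal to $g$, then $H$ is still single-valued away from it. Where $\hat\psi$ and $\hat g$ are constant, adding the increments over pairs of edges outside the seam gives

$$dH=\tfrac12\,{\rm Re}\big(N\hat\psi\,\hat g\,d\zeta\big).\tag{21}$$

We need three properties of stream functions. Below, $g$ is $g_q$ or $g_{q+1}$.

First, $H$ obeys the maximum principle away from the sources. Suppose no flow vanishes. At a local extremum the four flows around the face, each counted from white to black, would alternate in sign. Their product would be positive, whereas the signs in (6) make it negative. The general case on a finite set of faces follows by continuity. One adds a small multiple of the positive mode $g_1$ to $g$, adjusts the source to keep it orthogonal, and adds a small multiple of $f_1$ to $\psi$.

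Second, consider a source-free square of size proportional to $N$, at a distance proportional to $N$ from the walls. In its central half,

$$N|\hat\psi|\le C\,{\rm osc}\,H.\tag{22}$$

Indeed, suppose ${\rm osc}\,H\le1$. All flows are then at most 1, and $|\hat g|\ge c$, so $|\psi|\le C$ outside the seam. Near any point of the seam, $|g|\ge c$ on one of its two columns. The horizontal flows bound $\psi$ on the other column, and $K\psi=0$ then bounds it on both.

Now let $Y$ be the maximum of $d(z)|\hat\psi(z)|$, where $d(z)$ is the distance to the boundary of the square. If $Y$ is large, so is $d$ at the maximizing face. By (C) and (D), within distance $\epsilon d$ of that face both $\hat\psi$ and $\hat g$ are constant up to a relative error $O(\epsilon)$. For small fixed $\epsilon$, (21) gives ${\rm osc}\,H\ge c\epsilon Y$. This proves (22).

Third, there is a barrier. For $g=g_q$, the function $B=H[f_{q+1},g_q]/N$ vanishes on both sides of the strip. We claim that for large $N$

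$$B\ge0\ \text{ everywhere},\qquad B\to\frac1{2\pi}e^{-\pi\tau}\sin\pi\xi.\tag{23}$$

Equations (13) and (21) give the limit up to a constant. They also apply to shifted walls. So along the central column $|\hat f_{q+1}\hat g_q|$ drops by at least a factor $e^\pi$ every $2N$ rows. Since $B\to0$ as $t\to+\infty$ by (A), the constant is zero.

For the sign we may again assume that the walls are periodic. By (A), there are white vertices $w,w'$ in column 1 at which $g_{q+1}/g_q$ takes different values. Take the source equal to $1/g_q(w)$ at $w$ and $-1/g_q(w')$ at $w'$. Its stream function equals $\pm1$ on the left side between these vertices, vanishes on the rest of both sides, and tends to zero at both ends. It therefore has one sign. By (7), its leading term as $t\to+\infty$ is a nonzero multiple of $B$. Since $B$ is periodic up to a positive factor, $B$ has one sign too. The limit in (23) shows that this sign is positive.

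For $g=g_{q+1}$, the same argument with $t$ reversed gives the barrier $H[f_q,g_{q+1}]/N$.

**(H)** *Let $g=g_j$ with $j=q$ or $q+1$, choose $\rho$ so that $a\hat g(z_0)=1$, and put $\psi=K^{-1}\rho$. Along the subsequence of (G),*

$$N(\hat\psi-\hat\psi_0)\to\Psi_j(u)=\frac{\pi\,\varphi_j(\frac12+u)}{\sin\pi u}-\frac{\varphi_j(\frac12)}u,\tag{24}$$

*including in a neighborhood of $u=0$.*

The source is orthogonal to $g$. By (7) and (A), $H=H[\psi,g]$ vanishes on both sides and tends to zero at both ends. Let $\mathcal D$ be the square of radius $N/8$ about $z_0$, and set $A=1+\max_{\partial\mathcal D}|H|$. The maximum principle and (23) give

$$|H|\le A,\qquad|H|\le CAB\qquad\text{outside }\mathcal D.$$

By (22), $N\hat\psi/A$ is locally bounded there. The difference $\psi-\psi_0$ has no source in the bulk, so by (C) the function $N(\hat\psi-\hat\psi_0)/A$ is bounded inside $\mathcal D$ as well.

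Pass to a subsequence along which this function converges and $1/A\to\alpha_0$. Then $N\hat\psi\hat g/A$ tends to a function that is holomorphic except for a simple pole of residue $\alpha_0$ at $u=0$. By (21), $H/A$ tends to a harmonic function with singularity $\frac12\alpha_0\log|u|$. This limit is bounded outside $\mathcal D$, and the barrier forces it to vanish on both sides. It must be $\frac12\alpha_0\log|\tan(\pi u/2)|$.

If $\alpha_0$ were 0, the limit would vanish, although its maximum modulus on $\partial\mathcal D$ would be 1. So $\alpha_0>0$. Differentiating gives $N\hat\psi\hat g\to\pi/\sin\pi u$, which is (24).

***Dimers on a strip.*** – Let $\mathsf A$ be the real $2\times2$ matrix taking a source $\rho$ to the differences $\psi(w^+)-\psi(w^-)$ at the two white corners of $z_0$, where $\psi=K^{-1}\rho$. The mean number of vertical seam dimers per row is $\frac v2\,\mathbb E\,{\rm tr}\,\mathsf A$. Hence, for random walls,

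$$\frac{dF_N(q)}{dv}=-\tfrac12\,\mathbb E\,{\rm tr}\,\mathsf A.$$

The part $\psi_0$ contributes $2\gamma(v)$ to the trace. For the source in (H), the remainder contributes $2N^{-2}{\rm Re}[i^{x_w}\Psi_j'(0)]+o(N^{-2})$ to the difference at $w$. Under the identification (18) of $\mathbb R^2$ with $\mathbb C$, the leading part of this vector becomes $-2\Psi_j'(0)/\pi N^2$. The two sources tend to $\varphi_q(\frac12)$ and $i\varphi_q(\frac12)$, which form an orthonormal basis. Thus

$$N^2\big[{\rm tr}\,\mathsf A-2\gamma(v)\big]\to-\frac2\pi\sum_{j=q,q+1}{\rm Re}\Big[\frac{\pi^2}6+\frac{\varphi_j''(\frac12)}{2\varphi_j(\frac12)}\Big].\tag{25}$$

Every sequence of walls and seams has a subsequence obeying (25). The left-hand side is therefore uniformly bounded for large $N$, and we may take expectations. By (16) and (13), $\varphi_j''/\varphi_j=-\pi^2(Q\mp\frac12)^2$. We conclude that, uniformly in $v\in(0,1]$,

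$$\frac{dF_N(q)}{dv}=-\gamma(v)-\frac\pi{N^2}\Big(Q^2-\frac1{12}\Big)+o(N^{-2}).\tag{26}$$

At $v=0$, the two seam vertices of each row are either matched together or both matched outward. Contracting them gives the strip of width $N-2$ in sector $q-1$, which has the same $Q$.

The free energy is continuous at $v=0$. Indeed, the partition function summed over end states is submultiplicative. So $-F_N(q)$ is the infimum over even $M$ of $M^{-1}\mathbb E\log Z$, and each of these functions is continuous and nondecreasing in $v$. Integrating (26) with the help of (20) now gives

$$F_N(q)-F_{N-2}(q-1)=-\frac{2G}\pi-\frac\pi{N^2}\Big(Q^2-\frac1{12}\Big)+o(N^{-2}).$$

Summing over the widths $N+2,N+4,\dots$ yields (1), with a constant term that is independent of $q$ by (17).

It remains to show that this constant splits between the walls and does not depend on the parity of $N$. Introduce the height $n(x,t)=|X_t\cap[1,x]|$. Coverings correspond to integer functions whose increment across each edge takes one of two prescribed consecutive values. Such functions are closed under maxima and minima. Up to a constant factor, a left wall $\omega$ contributes a weight $e^{\mathbf c\cdot n}$, with bounded coefficients supported on $x\le r$. Staggered vertical weights provide a wall $\omega^*$ with coefficients $\mathbf c^*\ge\max(\mathbf c,0)$.

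Let $J=F(\omega)-F(\omega^*)$ for a given right wall, width $N$ and sector $q$. Let $J'$ be the same difference for other data, with $|N-N'|\le1$ and $q\ge q'+r+1$. On column $\min(N,N')-r$, every height $n$ of the first strip dominates every height $n'$ of the second. Sum out the columns beyond it, and note that

$$\mathbf c\cdot n+\mathbf c^*\cdot n'\le\mathbf c^*\cdot(n\vee n')+\mathbf c\cdot(n\wedge n').$$

The four functions theorem [20] states that a pointwise inequality $p_1(n)p_2(n')\le p_3(n\vee n')p_4(n\wedge n')$, for nonnegative functions on a finite distributive lattice, passes to their total sums. It gives $J\ge J'$.

By (17), bounded changes of sector cost $O(1/N)$. Exchanging the two strips therefore gives $J-J'=O(1/N)$. Subtract the same statement for a flat left wall. The limiting cost of replacing a flat wall by $\omega$ is then independent of the opposite wall and of the parity of $N$. The same holds on the right, and the cost is unchanged by $\sigma$ because of the symmetry $q\mapsto N-q$. For two flat walls the constant is the same for both parities [2,3]. This completes the proof of (1).

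Formula (5) places the parity effect of [3] in a wider setting. As $\beta\to\infty$ the first column freezes, the width effectively drops by one, and $\delta\to\frac12$. A change of parity is thus the endpoint of a continuous deformation of the boundary. In the $c=-2$ description the lowest weight is $Q^2/2-1/8$, which moves through the whole interval from $-1/8$ to $0$. The rational theory [21] used in [3] contains only the endpoints, so a generic staggered wall calls for further sectors, such as the twisted sectors of symplectic fermions [22]. In the $c=1$ description the weight is $Q^2/2$, and $\delta$ acts as an effective boundary height. The spectrum alone does not decide between the two descriptions. Our proof gives no rate for the error in (1), and it does not treat vanishing weights or the cylinder.
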